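\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\Bz}{\dot B^0_{\infty,\infty}}
\newcommand{\loc}{\mathrm{loc}}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}

\begin{document}
\title{Blow up and bubbling for nematic liquid crystal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first singular time $T_*<\infty$ of a classical solution $(u,d)$ of the three dimensional nematic liquid crystal flow. We prove that if the vorticity belongs to $L^1_t\Bz$, or if $u\in L^2_tL^\infty_x$, then every sequence of times $t_k\nearrow T_*$ has a subsequence along which a harmonic two-sphere bubbles off from $d$ at a scale $o(\sqrt{T_*-t_k})$. Hence the condition $\nabla d\in L^2_tL^\infty_x$ in the criterion of Huang and Wang can be replaced by a type I bound of any size, by a bound in $L^{3,\infty}$, or by the condition that $d$ locally omit one unoriented direction. Each of these is needed along only one sequence of times.
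\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the nematic liquid crystal flow
\begin{align}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p&=-\Delta d\cdot\nabla d,\label{eq1}\\
\nabla\cdot u&=0,\label{eq2}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d,\label{eq3}\\
(u,d)|_{t=0}&=(u_0,d_0).\label{eq4}
\end{align}
Here $u$ is the velocity, $p$ is the pressure, $\nu>0$ is the viscosity, and $d$ is the director, with values in $S^2$. We write $\omega=\nabla\times u$. The domain $\Omega$ is $\R^3$ or $\R^2\times\mathbb T$. In the second case we regard functions as defined on $\R^3$ and periodic in $x_3$.

The system was proposed by Lin \cite{Lin89} as a simplification of the Ericksen--Leslie model. In the plane, Lin--Lin--Wang \cite{LLW} constructed global weak solutions, whose singularities are caused by the bubbling of harmonic spheres. In dimension three, Lin--Wang \cite{LW16} constructed global weak solutions for directors in a hemisphere, and Huang--Lin--Liu--Wang \cite{HLLW} found finite time singularities in a ball.

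Let $s\ge3$ be an integer, $(u_0,\nabla d_0)\in H^s(\Omega)$ and $\nabla\cdot u_0=0$. By the standard local theory there is a unique solution with
\begin{equation}\label{class}
(u,\nabla d)\in C([0,T_*),H^s(\Omega))\cap C((0,T_*),H^m(\Omega))\quad\hbox{for all }m,
\end{equation}
where $T_*$ is the maximal time. If $T_*<\infty$, the $H^s$ norm is unbounded. Huang--Wang \cite{HW} extended the criterion of Beale--Kato--Majda \cite{BKM} by showing that, on $\R^3$, $T_*<\infty$ implies
\begin{equation}\label{HW}
\int_0^{T_*}\big(\|\omega\|_{L^\infty}+\|\nabla d\|_{L^\infty}^2\big)\,dt=\infty .
\end{equation}
Liu--Zhao \cite{LZ} replaced both norms by the $\Bz$ norm and gained a logarithmic denominator. Chen--Tan--Wu \cite{CTW} and Hong--Li--Xin \cite{HLX} obtained criteria of Serrin type and of mixed type. Criteria involving only some components of the velocity are given in \cite{Zhao,LuZhao}; the latter paper surveys the recent literature. All these criteria ask for a time integral of a norm of $\nabla d$ or $\nabla^2d$ to be finite. None of them excludes the self-similar rate $\|\nabla d\|_{L^\infty}\sim(T_*-t)^{-1/2}$, even if the vorticity is bounded.

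We keep the condition on the vorticity and identify what the director must do at a singularity. By a {\it bubble} we mean a nonconstant smooth harmonic map $\phi:\R^3\to S^2$ which is invariant under translations in one direction and has finite energy on the orthogonal plane. By \cite{SU,EW}, its restriction to that plane extends to a holomorphic or antiholomorphic map $S^2\to S^2$ of degree $m\ne0$, and $\int_{\R^2}|\nabla\phi|^2=8\pi|m|$.

\begin{theorem}\label{main}
Let $(u,d)$ be the solution of (\ref{eq1})--(\ref{eq4}) in the class (\ref{class}), and let $T_*<\infty$. Assume that
\begin{equation}\label{hyp}
\int_0^{T_*}\|\omega\|_{\Bz}\,dt<\infty\qquad\hbox{or}\qquad\int_0^{T_*}\|u\|_{L^\infty}^2\,dt<\infty .
\end{equation}
Then there is a point $x_*$ with the following property. Every sequence $t_k\nearrow T_*$ has a subsequence for which there are points $x_k\to x_*$, scales $\lambda_k>0$ and a bubble $\phi$ such that
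\begin{equation}\label{bub}
\frac{\lambda_k}{\sqrt{T_*-t_k}}\to0,\qquad d(x_k+\lambda_k\,\cdot\,,t_k)\to\phi\quad\hbox{in }C^0_\loc\cap H^1_\loc(\R^3).
\end{equation}
\end{theorem}

Thus, under (\ref{hyp}), a solution can be continued if and only if no sphere bubbles off. The theorem has the following consequences, in which $L^{\infty,\infty}=L^\infty$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, the following hold.

(i) For every $3\le q\le\infty$,
$$\lim_{t\nearrow T_*}(T_*-t)^{1-\frac3q}\|\nabla d(t)\|^2_{L^{q,\infty}}=\infty,\qquad\lim_{t\nearrow T_*}(T_*-t)\|\nabla d(t)\|^2_{\Bz}=\infty .$$

(ii) For every $0<\eta<1$ and every $t$ sufficiently close to $T_*$, there is a ball $B\subset B_\eta(x_*)$ of radius $\rho\le\eta\sqrt{T_*-t}$ such that $d(B,t)$ contains the complement of a spherical cap of radius $\eta$, and
$$\frac1\rho\int_B|\nabla d(t)|^2\,dx\ge16\pi-\eta .$$
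\end{corollary}

Since $L^\infty\subset BMO\subset\Bz$, part (i) contains (\ref{HW}). Part (ii) gives a criterion with no derivative of $d$. Under (\ref{hyp}), blow up is impossible if, for some $\eta>0$ and one sequence $t_k\nearrow T_*$, the map $d(t_k)$ omits a pair of antipodal points on each ball of radius $\eta\sqrt{T_*-t_k}$. The pair may depend on the ball and on $k$.

On $\R^2\times\mathbb T$ the bubbling does occur, and the constant $16\pi$ is optimal. Indeed, Rapha\"el--Schweyer \cite[Theorem 1.1]{RS} constructed a smooth finite energy corotational heat flow $v:\R^2\times[0,T)\to S^2$ such that $\nabla v(t)-\nabla[Q(\cdot/\lambda(t))]$ converges in $L^2$ as $t\nearrow T$. Here $Q$ is the harmonic map of degree one and $\lambda(t)\to0$. The field $\Delta v\cdot\nabla v$ is radial, hence a gradient; compare \cite{HLLW}. So $u\equiv0$, $d=v(x_1,x_2,t)$, started at a small positive time, is a solution that blows up at $T$. It satisfies $\rho^{-1}\int_{B_\rho(x)}|\nabla d|^2\le16\pi+o(1)$, uniformly in $x$, as $\rho\to0$ and $t\nearrow T$. We do not know whether a solution on $\R^3$ can blow up while (\ref{hyp}) holds. We also do not treat the logarithmic or componentwise relaxations of the condition on the velocity, or the Serrin classes $L^q_tL^p_x$ with $p<\infty$.

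The closest results concern the heat flow of harmonic maps. There Lin--Wang \cite{LW99}, building on Struwe's monotonicity formula \cite{Struwe} and on Lin \cite{Lin99}, showed that a singularity produces either a harmonic two-sphere or a self-similar solution (a quasi-harmonic sphere). Wang \cite{Wang} proved regularity when $\nabla d\in L^\infty_tL^n_x$. Jendrej--Lawrie--Schlag \cite{JLS} proved bubbling along every sequence of times in dimension two. We use Struwe's formula and the dimension reduction and slicing arguments of \cite{Lin99,LW99}. Three further ingredients are needed. Lemma \ref{L1} recovers a scale invariant energy bound, although the velocity need not be Lipschitz. Lemma \ref{L6} finds a bubble at a prescribed time. Lemma \ref{L7} uses the momentum equation to remove the self-similar alternative.

\section{Proof of Theorem \ref{main}}

Moving the initial time slightly, we may assume that the solution is smooth at $t=0$. We write
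$$e=|\nabla d|^2,\qquad\sigma_{ij}=\partial_id\cdot\partial_jd,\qquad\tau(d)=\Delta d+ed,\qquad\langle\xi\rangle=1+|\xi|,$$
$$\Gamma_r(x)=(4\pi r^2)^{-3/2}\exp(-|x|^2/4r^2),\qquad F(x,r,t)=r^2(\Gamma_r*e(t))(x).$$
Similarly $F_\mu(x,r)=r^2(\Gamma_r*\mu)(x)$ for a measure $\mu$, and $F_\phi=F_{|\nabla\phi|^2dx}$ for a map $\phi$. Up to constants, the bound $F\le\Lambda$ for all $x,r$ is the same as $\int_{B_r(x)}e\le\Lambda r$ for all $x,r$. The Hardy--Littlewood maximal operator is denoted by $\mathcal M$.

Given $t_0$ and a $C^1$ curve $X(t)$, put
\begin{equation}\label{frame}
r=\sqrt{t_0-t},\quad b=X',\quad y=x-X,\quad G=\Gamma_r(y),\quad H=\tau(d)-\frac{y\cdot\nabla d}{2r^2}.
\end{equation}
The map $\tilde d(\xi,t)=d(X+r\xi,t)$ satisfies $\tilde d_t=H-(u-b)\cdot\nabla d$, and $F(X,r,t)=\int|\nabla\tilde d|^2\Gamma_1\,d\xi$. Integration by parts gives Struwe's identity with a drift:
\begin{equation}\label{struwe}
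\frac d{dt}F(X,r,t)=-2r^2\int H\cdot\big(H-(u-b)\cdot\nabla d\big)\,G\,dx .
\end{equation}

We first reduce the two hypotheses in (\ref{hyp}) to one.

\begin{lemma}\label{L1}
If $\int_0^{T_*}\|\omega\|_{\Bz}\,dt<\infty$, then $\int_0^{T_*}\|u\|_{L^\infty}^2\,dt<\infty$.
\end{lemma}

\pf {\it Step 1. Preliminary estimates.} Let $a(t)=\|\omega(t)\|_{\Bz}$, $u_r=\Gamma_r*u$, and
$$M(t)=3+\sup\big\{r^2\,\Gamma_r*(|u|^2+e)(x,t'):\ x\in\R^3,\ r>0,\ t'\le t\big\}.$$
This is finite for $t<T_*$ on both domains. We have
\begin{equation}\label{ur}
\|\nabla^ju_r\|_\infty\le C_jM^{1/2}r^{-1-j}\quad(j\ge0),\qquad\|\nabla^ju_r\|_\infty\le C_j\,a\,r^{1-j}\quad(j\ge2).
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality. The second follows by summing the Littlewood--Paley pieces, since the piece of $u$ at frequency $2^l$ is bounded by $C2^{-l}a$. As $\partial_ru_r=2r\Delta u_r$, we obtain
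\begin{equation}\label{high}
\|u-u_r\|_\infty+r^{1/2}[u-u_r]_{C^{1/2}}\le Car .
\end{equation}
Hence $\|u\|_\infty\le C(ar+M^{1/2}/r)$ for every $r$, so that $\|u\|_\infty^2\le CaM^{1/2}$. It therefore suffices to show that $M$ is bounded.

Let
$$V(t)=\sup_{x,r}\ r^2\int\big(|u(z)-u_r(x)|^2+e(z)\big)\Gamma_r(z-x)\,dz .$$
Since $\int\Delta\Gamma_r=0$, we have $|\partial_ru_r|\le CV^{1/2}r^{-2}$. Integrating from $r=\infty$ gives $|u_r|\le CV^{1/2}/r$. Thus
\begin{equation}\label{MV}
M(t)\le3+C\sup_{t'\le t}V(t').
\end{equation}

The function $P=p-e/2$ is bounded at each time and satisfies
$$u_t-\nu\Delta u+\nabla\cdot(u\otimes u+\sigma)+\nabla P=0,\qquad-\Delta P=\partial_i\partial_j(u_iu_j+\sigma_{ij}).$$
Suppose that $\int f=0$ and $\|f\|_{C^{1/2}(B_1(\xi))}\le\exp(-|\xi|)$ for all $\xi$. Then $h=(-\Delta)^{-1}f$ satisfies $|\nabla^jh|\le C\langle\xi\rangle^{-2-j}$ for $j\le2$. Integrating by parts twice, and covering $\R^3$ by unit balls, we get
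\begin{equation}\label{press}
\Big|\int P(x+r\xi)f(\xi)\,d\xi\Big|\le C\int(|u|^2+e)(x+r\xi)\langle\xi\rangle^{-4}d\xi\le CMr^{-2}.
\end{equation}
The same bound holds with $p$ in place of $P$.

\smallskip
{\it Step 2. A relative energy.} Fix $0\le t_1\le t_2\le t_3<T_*$, $x_0\in\R^3$ and $r_0>0$, and set $K=M(t_3)$. The constants below do not depend on these choices. On $[t_1,t_2]$ we use the notation (\ref{frame}), with $t_0=t_2+r_0^2$ and with $X$ defined by
$$X'=u_r(X,t),\qquad X(t_2)=x_0 .$$
Put $\xi=y/r$ and
$$A=\nabla u_{Kr}(X,t),\qquad w=u-b-Ay,\qquad\Psi(t)=r^2\int(|w|^2+e)\,G\,dx .$$
Then $\nabla\cdot w=0$ and $\int wG=0$. By (\ref{ur}),
\begin{equation}\label{mom}
|b|\le\frac{M^{1/2}}r,\qquad|A|\le\frac{CM^{1/2}}{K^2r^2},\qquad\int\langle\xi\rangle^N(|u-b|^2+|w|^2+e)\,G\le\frac{C_NM}{r^2}.
\end{equation}

We need three more bounds. First, (\ref{ur}) gives $\|\nabla^3u_\rho\|_\infty\le Ca^{1/2}M^{1/4}\rho^{-3}$. Integrating $\partial_\rho\nabla u_\rho=2\rho\nabla\Delta u_\rho$ over $\rho>Kr$, we find
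\begin{equation}\label{A2}
r^2|A|^2\le CaM^{1/2}K^{-2}\le Ca .
\end{equation}
Second, $A'=\nabla\Gamma_{Kr}*u_t+b\cdot\nabla\nabla u_{Kr}-K^2\nabla\Delta u_{Kr}$, evaluated at $X$. The momentum equation, (\ref{ur}) and (\ref{press}) give
\begin{equation}\label{Adot}
|A'|\le CMr^{-4}.
\end{equation}
Third, write
$$w=(u-u_r)+\big(u_r-u_r(X)-\nabla u_r(X)y\big)+\big(\nabla u_r(X)-A\big)y .$$
We have $\|\nabla^2u_r\|_\infty\le Ca/r$ and $|\nabla u_r(X)-A|\le Ca\int_r^{Kr}d\rho/\rho$. Together with (\ref{high}), this shows that $w$, as a function of $\xi$, satisfies
\begin{equation}\label{w}
\|w\|_{C^{1/2}(B_1(\xi))}\le C\,a\,r\,\langle\xi\rangle^2\log K .
\end{equation}

We now differentiate $\Psi$. With $D_t=\partial_t+u\cdot\nabla$,
\begin{align*}
D_tw&=\nu\Delta w-\nabla p-\Delta d\cdot\nabla d-b'-A'y-A(u-b),\\
D_t(r^2G)&=-G-r^2\Delta G+r^2(u-b)\cdot\nabla G .
\end{align*}
The term $b'$ drops out because $\int wG=0$. Discarding the viscous dissipation, we obtain
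$$\frac d{dt}\,r^2\!\int|w|^2G\le-2r^2\int(\Delta d\cdot\nabla d)\cdot w\,G+I_1+I_2+I_3,$$
where
\begin{gather*}
I_1=\int|w|^2\big(-G+(\nu-1)r^2\Delta G+r^2(u-b)\cdot\nabla G\big),\\
I_2=-2r^2\int\big(A'y+A(u-b)\big)\cdot w\,G,\qquad I_3=2r^2\int p\,w\cdot\nabla G .
\end{gather*}
In (\ref{struwe}) we write $u-b=w+Ay$ and apply Young's inequality to the part containing $Ay$. This gives
$$\frac d{dt}\,r^2\!\int eG\le2r^2\int(\Delta d\cdot\nabla d)\cdot w\,G+I_4+I_5,$$
$$I_4=-\int\sigma_{ij}y_iw_j\,G,\qquad I_5=\frac{r^2}2\int|Ay|^2e\,G .$$
The terms containing $\Delta d\cdot\nabla d$ cancel in the sum.

In $I_1$, $I_2$ and $I_4$, we estimate one factor $w$ by (\ref{w}), and the other factors by (\ref{mom}) and (\ref{Adot}). Each term is at most $CaM\log K$. The function $w\cdot\nabla G=\nabla\cdot(wG)$ has mean zero, so (\ref{press}) and (\ref{w}) give the same bound for $I_3$. Finally, $I_5\le Cr^2|A|^2M\le CaM$ by (\ref{A2}). Therefore
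\begin{equation}\label{Psi}
\Psi'\le CaM\log K\qquad\hbox{on }[t_1,t_2].
\end{equation}

\smallskip
{\it Step 3. Conclusion.} By (\ref{mom}), $\Psi(t_1)\le CM(t_1)$ and $r^4|A|^2\le CMK^{-4}\le C$. The second bound shows that the quantity defining $V(t_2)$, taken at $(x_0,r_0)$, is at most $2\Psi(t_2)+C$. Hence (\ref{MV}) and (\ref{Psi}) yield
$$M(t_2)\le C_0M(t_1)+C_0\log K\int_{t_1}^{t_2}aM\,dt,\qquad t_1\le t_2\le t_3,$$
with $C_0=C_0(\nu)$. Choose $t_1$ so that $C_0\int_{t_1}^{T_*}a\le\frac12$. Gronwall's inequality gives $K=M(t_3)\le C_0M(t_1)K^{1/2}$. Thus $M(t_3)\le(C_0M(t_1))^2$ for every $t_3<T_*$.
\endpf

From now on we assume that $u\in L^2(0,T_*;L^\infty)$, and we take $X$ constant. Since $-2H\cdot(H-v)=-|H|^2-|H-v|^2+|v|^2$ for any vector $v$, (\ref{struwe}) gives
\begin{equation}\label{mon0}
\frac d{dt}F(X,r,t)+r^2\int|H|^2G\le\|u\|_\infty^2F(X,r,t).
\end{equation}
By Gronwall's inequality there is $\Lambda\ge1$ such that $F\le\Lambda$ for all $x$, $r$ and $t<T_*$. We fix this $\Lambda$.

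By a {\it flow} we shall mean any smooth solution $(u,d)$ of (\ref{eq3}) on $\R^3\times I$, with $I$ an interval, such that $|d|=1$, $u\in L^2_tL^\infty_x$ and $F\le\Lambda$. This class is invariant under translations and parabolic dilations. Every flow satisfies the integrated form of (\ref{mon0}). To see this, insert a cut-off $\chi^2(\xi/R)$ in the derivation of (\ref{struwe}). The extra term is absorbed by $-|H-v|^2$, up to an error $C\Lambda r^{-2}R^{-2}$. Thus, for $t'<t<t_0$, with $H$ and $G$ centered at $(x,t_0)$,
\begin{equation}\label{mon}
F(x,\sqrt{t_0-t},t)+\int_{t'}^t\!\!\int r^2|H|^2G\le F(x,\sqrt{t_0-t'},t')+\Lambda\int_{t'}^t\|u\|_\infty^2 .
\end{equation}
Every flow also satisfies
\begin{equation}\label{lip}
|\nabla_xF|+|\partial_rF|\le C\Lambda/r .
\end{equation}

\begin{lemma}\label{L2}
There are $\va_0,\delta\in(0,1)$ and $C$, depending only on $\Lambda$, with the following property. If a flow on $[-r^2,0)$ satisfies
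$$F(x,r,-r^2)+\Lambda\int_{-r^2}^0\|u\|_\infty^2\le\va_0,$$
then
\begin{gather}
F(x',\rho,t)\le2\va_0\qquad\hbox{for }|x'-x|,\ \rho,\ \sqrt{-t}\le2\delta r,\label{small}\\
\int_{B_{\delta r}(x)}|\nabla d(t)|^4\le C/r\qquad\hbox{for }\sqrt{-t}\le\delta r.\label{L4est}
\end{gather}
\end{lemma}

\pf For any given $\va_0$, (\ref{small}) follows from (\ref{mon}) with $t_0=t+\rho^2$ and from (\ref{lip}), provided $\delta$ is small. Rescale so that $x=0$ and $2\delta r=1$. Let $\zeta=(1-|x|^2)_+$.

We use Hedberg's argument \cite{Hed}. If $0<\rho\le\zeta(x)/4$, then $\zeta\ge\zeta(x)/2$ on $B_\rho(x)$. Comparing $e(x)$ with its average over this ball gives
$$e(x)\le C\rho\,\zeta(x)^{-3}\mathcal M(\zeta^3|\nabla e|)(x)+C_1\va_0\rho^{-2},$$
with absolute constants. Take $\rho^2=2C_1\va_0/e(x)$ if this value is allowed. If it is not, then $\zeta^2e\le C$ at $x$. In both cases
$$\zeta^6e^3\le C\va_0\,\mathcal M(\zeta^3|\nabla e|)^2+C\zeta^4e^2 .$$
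We fix $\va_0$ so small that $3\int\zeta^6e^3\le\int\zeta^6|\nabla e|^2+C\int\zeta^4e^2$.

Next, multiply
$$e_t-\Delta e+2|\nabla^2d|^2=2e^2-2\nabla(u\cdot\nabla d):\nabla d$$
by $\zeta^6e$ and integrate, moving the derivative off $u\cdot\nabla d$. With $Y=\int\zeta^6e^2$, the drift term is at most
$$C\|u\|_\infty\int\big(\zeta^6e^{3/2}|\nabla^2d|+\zeta^5e^2\big)\le\int\zeta^6e|\nabla^2d|^2+C\|u\|_\infty^2Y+C\int\zeta^4e^2 .$$
Consequently
\begin{equation}\label{Y}
\frac12Y'+\int\zeta^6\big(e^3+e|\nabla^2d|^2\big)\le C\|u\|_\infty^2Y+C\int\zeta^4e^2 .
\end{equation}
Since $Y\le\int\zeta^4e^2\le C(\int\zeta^6e^3)^{2/3}$, we obtain $Y'+cY^{3/2}\le C\|u\|_\infty^2Y+C$ on $[-1,0)$. By comparison, $Y\le C$ on $[-\frac14,0)$, whatever the value of $Y(-1)$. This proves (\ref{L4est}).
\endpf

By (\ref{mon}), the limit $\Theta(x)=\lim_{t\nearrow T_*}F(x,\sqrt{T_*-t},t)$ exists for our solution.

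\begin{lemma}\label{L3}
There is a point $x_*$ with $\Theta(x_*)\ge\va_0$.
\end{lemma}

\pf Suppose not. Then Lemma \ref{L2} applies at each point $(x,T_*)$, with some radius $r(x)$. Outside a compact subset of $\Omega$ one fixed radius works, because $e(t)\in L^1(\Omega)$. By a finite covering, there is $r_0>0$ such that $F(x,\rho,t)\le2\va_0$ for all $x$, all $\rho\le r_0$ and all $t\ge T_*-r_0^2$.

After a rescaling, the proof of (\ref{Y}) now applies on $\Omega$ with $\zeta\equiv1$. It gives $\nabla d\in L^\infty_tL^4_x$ and $\iint e|\nabla^2d|^2<\infty$, up to time $T_*$. Testing (\ref{eq1}) with $\Delta u$ gives
$$\frac d{dt}\|\nabla u\|_2^2\le C\|u\|_\infty^2\|\nabla u\|_2^2+C\int e|\nabla^2d|^2 .$$
With the energy inequality, this shows that $U=(u,\nabla d)$ is bounded in $L^4(\Omega)$.

The nonlinear terms in the equation for $U$ are first derivatives of quantities bounded by $C|U|^2$. The heat and Oseen kernel estimates therefore give
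$$\|U(t)\|_\infty\le C+C\int_0^t(t-t')^{-7/8}\|U(t')\|_{L^4}\|U(t')\|_\infty\,dt' .$$
Hence $U$ is bounded. The usual $H^s$ energy estimate then bounds $\|U\|_{H^s}$, which contradicts the maximality of $T_*$.
\endpf

We next study blow up limits. Consider flows $(u_k,d_k)$ on $[-S_k,0]$, where $S_k\to\infty$ and $\int_{-S_k}^0\|u_k\|_\infty^2\to0$. We write $e_k$ and $F_k$ for the associated quantities. Let $\kappa\in\{0,1\}$, and suppose that
\begin{equation}\label{Hk}
H_k:=\tau(d_k)-\frac{\kappa\,y\cdot\nabla d_k}{2(1-\kappa t)}\to0\qquad\hbox{in }L^2_\loc(\R^3\times(-\infty,0]).
\end{equation}
We call the sequence {\it static} if $\kappa=0$ and {\it shrinking} if $\kappa=1$. By (\ref{mon}), a sequence is shrinking whenever $F_k(0,\sqrt{1-t},t)$ converges, for each $t\le0$, to a limit independent of $t$.

\begin{lemma}\label{L4}
Let $d_k$ be static or shrinking, and let $\phi_k(y,t)=d_k(\sqrt{1-\kappa t}\,y,t)$. Along a subsequence there are a map $\phi$ and a measure $\mu$ such that, for every $t\le0$,
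$$\phi_k(t)\rightharpoonup\phi\ \hbox{ in }H^1_\loc,\qquad|\nabla\phi_k(t)|^2dy\rightharpoonup\mu .$$
The limit $\theta(x)=\lim_{r\to0}\lim_kF_k(x,r,-r^2)$ exists, and $\Sigma=\{\theta\ge\va_0\}$ is closed. On $\R^3\setminus\Sigma$ the map $\phi$ is smooth, $\tau(\phi)=\frac\kappa2y\cdot\nabla\phi$, $\mu=|\nabla\phi|^2dy$, and $d_k(0)\to\phi$ in $C^0_\loc\cap H^1_\loc$.
\end{lemma}

\pf Up to the change of variables, $\partial_t\phi_k=H_k-u_k\cdot\nabla d_k$. This tends to zero in $L^2_\loc$, and $\tau(\phi_k)$ is bounded in $L^2_\loc$. Hence, for $\chi\in C_c^\infty(\R^3)$,
$$\frac d{dt}\int|\nabla\phi_k|^2\chi=-2\int\partial_t\phi_k\cdot\big(\tau(\phi_k)\chi+\nabla\chi\cdot\nabla\phi_k\big)\to0\quad\hbox{in }L^1_\loc((-\infty,0]).$$
So it suffices to extract weak limits at $t=0$. By (\ref{mon}), $\lim_kF_k(x,r,-r^2)$ is nondecreasing in $r$. It is continuous in $x$, so $\theta$ exists and is upper semicontinuous.

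Let $x\notin\Sigma$. By Lemma \ref{L2}, $d_k$ is bounded in $L^\infty_tW^{1,4}_x$ on some cylinder $B_\rho(x)\times[-\rho^2,0]$. Then $(\partial_t-\Delta)d_k$ is bounded in $L^2$ there. On a smaller cylinder, $d_k$ is therefore bounded in $L^2_tH^2_x\cap H^1_tL^2_x$, and so precompact in $L^2_tH^1_x$. Since $\mu$ is the limit at every time, $\mu=|\nabla\phi|^2dy$ near $x$. This gives the $H^1$ convergence at $t=0$, and the $W^{1,4}$ bound gives the uniform convergence. Finally, $\phi$ is a $W^{1,4}$ weak solution of the stated equation near $x$, and is smooth by elliptic regularity.
\endpf

For a static sequence, $F_k(x,r,t)\to F_\mu(x,r)$ for every $t$. Thus $F_\mu(x,\cdot)$ is nondecreasing, and $\theta(x)=F_\mu(x,0+)$. In particular $\theta$ and $\Sigma$ depend only on $\mu$, and we write $\theta_\mu$ and $\Sigma_\mu$. If $\partial_3d_k\to0$ in $L^2_\loc$, then the identity
$$\partial_3e_k=2\nabla\cdot(\partial_3d_k\cdot\nabla d_k)-2\partial_3d_k\cdot\tau(d_k)$$
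shows that $\mu=\mu'\otimes dy_3$ for a measure $\mu'$ on $\R^2$. In this case
\begin{equation}\label{prod}
F_\mu(x,r)=\frac1{4\pi}\int_{\R^2}\exp\big(-|y'-x'|^2/4r^2\big)\,d\mu'(y').
\end{equation}

\begin{lemma}\label{L5}
Let $\mu$ be the limit measure of a static sequence $d_k$. Suppose that $\Sigma_\mu\ne\emptyset$, and that $F_\mu(x,r)=\theta_0$ for all $x\in\Sigma_\mu$ and $r>0$. Then $\mu=4\pi\theta_0\mathcal H^1|_L$ for a line $L$, and the derivative of $d_k$ along $L$ tends to zero in $L^2_\loc$.
\end{lemma}

\pf Let $x\in\Sigma_\mu$. Since $\tau(d_k)\to0$, inequality (\ref{mon}) with $t_0=1$ shows that $(y-x)\cdot\nabla d_k\to0$ in $L^2_\loc$.

Suppose that $\Sigma_\mu=\{x\}$. Then $\phi$ is smooth away from $x$ and homogeneous of degree zero about $x$. Its restriction to $\partial B_1(x)$ is a harmonic map $S^2\to S^2$. This restriction is a uniform limit of maps that extend continuously to the ball, so its degree is zero. By \cite{EW} it is constant. Thus $\mu$ is supported at $x$. But $F_\mu\le\Lambda$ excludes atoms, so $\mu=0$, a contradiction.

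Hence $\Sigma_\mu$ contains a second point $\bar x$, and by subtraction $(\bar x-x)\cdot\nabla d_k\to0$. After a rotation, (\ref{prod}) holds. It is independent of $r$ only if $\mu'=4\pi\theta_0\delta_{x'}$.
\endpf

\begin{lemma}\label{L6}
In the setting of Lemma \ref{L4}, let $x_0\in\Sigma$. Then, along a subsequence, there are $y_k\to x_0$ and $\lambda_k\to0$ such that $d_k(y_k+\lambda_k\,\cdot\,,0)$ converges to a bubble in $C^0_\loc\cap H^1_\loc$.
\end{lemma}

\pf By a {\it zoom} we mean a sequence $d_k(y_k+\lambda_ky,\lambda_k^2t)$, taken along a subsequence, with $y_k\to x_0$ and $\lambda_k\to0$. The drift is rescaled accordingly, which preserves its $L^2_tL^\infty_x$ norm. Let $\mathcal Z$ be the set of limit measures of static zooms. It is invariant under translations and under the dilations $\mu\mapsto\lambda^{-1}\mu(\lambda\,\cdot)$. By a diagonal argument it is weakly closed, hence weakly compact.

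\smallskip
{\it Step 1. The set $\mathcal Z$ contains a line.} By (\ref{Hk}) and $F_k\le\Lambda$,
$$\limsup_k\frac1\lambda\int_{-\lambda^2}^0\int_{B_\lambda(x_0)}|\tau(d_k)|^2\le C\lambda^2\qquad(\lambda\le1).$$
The quantity on the left is scale invariant. So the zoom with $y_k=x_0$ is static if $\lambda_k\to0$ slowly enough, and its limit $\mu$ then has $\theta_\mu(0)\ge\va_0$. We may therefore define
$$\theta_0=\inf\{\theta_\mu(x):\ \mu\in\mathcal Z,\ x\in\Sigma_\mu\}\ge\va_0 .$$
Monotonicity and Lemma \ref{L5} give the following.
\begin{equation}\label{rigid}
\hbox{If }\mu\in\mathcal Z,\ F_\mu\le\theta_0\hbox{ and }\Sigma_\mu\ne\emptyset,\hbox{ then }\mu=4\pi\theta_0\mathcal H^1|_L\hbox{ for a line }L.
\end{equation}
Translating and dilating a minimizing sequence, we find $\mu_j\in\mathcal Z$ with $\theta_0\le F_{\mu_j}(0,r)\le\theta_0+1/j$ for $r\le j$. A weak limit $\mu_0\in\mathcal Z$ has $F_{\mu_0}(0,\cdot)\equiv\theta_0$. By (\ref{lip}),
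$$F_{\mu_0}(x,r)\le\lim_{R\to\infty}F_{\mu_0}(x,R)=\theta_0 .$$
So (\ref{rigid}) applies to $\mu_0$. After a rotation of coordinates, its line is the $y_3$-axis.

\smallskip
{\it Step 2. Some nonzero $\mu\in\mathcal Z$ has $\Sigma_\mu=\emptyset$.} Suppose not. Let $f_k$ be a static zoom with limit $\mu_0$. If $R_k\to\infty$ slowly enough, the functions
$$g_k(z)=\int_{-R_k}^0\int_{\R^2}\big(1_{B_{R_k}}|\tau(f_k)|^2\big)(y',z,t)\,dy'dt$$
tend to zero in $L^1(\R)$. By the weak type $(1,1)$ inequality, there are $z_k\to0$ with $\mathcal Mg_k(z_k)\to0$. We translate so that $z_k=0$.

Consider any rescaling $f_k(y_k+\lambda_ky,\lambda_k^2t)$, along a subsequence, with
\begin{equation}\label{slab}
|y_k|\le30,\qquad\lambda_k\le1,\qquad|y_{k,3}|\le12\lambda_k .
\end{equation}
It is a zoom of $d_k$. It is static, because the integral of its squared tension over $B_R\times[-R^2,0]$ is at most $2(R+12)\mathcal Mg_k(0)$ for large $k$. Applying (\ref{mon}) to $f_k$ between the times $-1$ and $0$, we see that each of its limit measures $\mu$ has $F_\mu\le\theta_0$. By our assumption and (\ref{rigid}), either $\mu=0$ or $\mu=4\pi\theta_0\mathcal H^1|_L$ for some line $L$.

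Define
$$U_k(\lambda)=\Big\{y:\ \int_{B_\lambda(y)}|\nabla f_k(0)|^2\ge\theta_0\lambda\Big\}.$$
We claim that the following holds for all large $k$. Whenever $(y,\lambda)$ satisfies (\ref{slab}) and $y\in U_k(\lambda)$, there is a line $L$ such that
\begin{itemize}
\item[(a)] $L\cap B_{12\lambda}(y)\subset U_k(\lambda/2)$;
\item[(b)] every point of $\big(U_k(\lambda)\cup U_k(\lambda/2)\big)\cap B_{12\lambda}(y)$ lies within $2\lambda$ of $L$.
\end{itemize}
Indeed, rescale a sequence of counterexamples. The limit measure is nonzero, so it equals $4\pi\theta_0\mathcal H^1|_L$. It gives mass $4\pi\theta_0$ to each ball of radius $\frac12$ centered on $L$, and it vanishes off $L$. Thus (a) and (b) hold for large $k$ with this line, scaled back. This proves the claim.

Fix a large $k$. Call a finite sequence in $U_k(\lambda)$ a {\it $\lambda$-chain} if consecutive points are at distance at most $6\lambda$, the first point has $y_3\le-6\lambda$, and the last has $y_3\ge6\lambda$. Three points on the axis form a $1$-chain in $\overline B_6$.

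Let $y^0,\dots,y^N$ be a $\lambda$-chain in $B_{30}$, with $\lambda\le1$. Discarding points at both ends, we may assume that it lies in $\{|y_3|\le12\lambda\}$. Let $L_i$ be the line associated with $y^i$, and let $p_i$ be the projection of $y^i$ onto $L_i$. By (a) and (b), $|p_i-y^i|\le2\lambda$ and $p_i\in U_k(\lambda/2)$. Since $|p_{i+1}-y^i|\le8\lambda$, (b) gives $q_i\in L_i$ with $|q_i-p_{i+1}|\le2\lambda$. The segment $[p_i,q_i]$ lies in $\overline B_{10\lambda}(y^i)$, hence in $U_k(\lambda/2)$ by (a). Subdividing these segments and adding $p_N$, we obtain a $\lambda/2$-chain within distance $10\lambda$ of the given chain.

By induction, there is a $2^{-j}$-chain in $\overline B_{26}$ for every $j$. But $f_k(0)$ is smooth, so $U_k(\lambda)\cap\overline B_{26}=\emptyset$ for small $\lambda$. This contradiction completes Step 2.

\smallskip
{\it Step 3. Extraction of the bubble.} By Step 2 and Lemma \ref{L4}, some zoom converges at time $0$, in $C^0_\loc\cap H^1_\loc$, to a nonconstant smooth harmonic map $\psi:\R^3\to S^2$ with $F_\psi\le\Lambda$. By a diagonal argument, it suffices to find translated dilates of $\psi$ that converge to a bubble. For this we follow the slicing idea of \cite{Lin99}.

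We have $\lim_{R\to\infty}F_\psi(0,R)\ge\va_0$, since otherwise (\ref{L4est}) with $r\to\infty$ would make $\psi$ constant. So Step 1 applies at the origin to the time independent static sequence $\psi(k\,\cdot)$. It gives translated dilates $\psi_k$ of $\psi$ whose limit measure is $4\pi\theta_1\mathcal H^1$ on the $y_3$-axis, with $\theta_1\ge\va_0$. By Lemma \ref{L5}, $\partial_3\psi_k\to0$ in $L^2_\loc$. Use the maximal function as in Step 2, now for $|\partial_3\psi_k|^2$. After a small translation, every rescaling of $\psi_k$ at scales $\lambda_k\le1$, centered in the disc $D_1=\{|y|\le1,\ y_3=0\}$, still has $y_3$-derivative tending to zero in $L^2_\loc$.

For fixed $k$, $\max_{D_1}F_{\psi_k}(\cdot,\lambda)\to0$ as $\lambda\to0$. For fixed $\lambda$, $F_{\psi_k}(0,\lambda)\to\theta_1$ as $k\to\infty$. Hence there are $\lambda_k\to0$ and $y_k\in D_1$ with
$$F_{\psi_k}(y_k,\lambda_k)=\max_{D_1}F_{\psi_k}(\cdot,\lambda_k)=\va_0/2 .$$
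By monotonicity every limit point of $y_k$ lies on the axis, so $y_k\to0$. Let $(\phi,\mu)$ be a limit of $\psi_k(y_k+\lambda_k\,\cdot)$. Both $\phi$ and $\mu$ are independent of $y_3$. We have $F_\mu(\cdot,1)\le\va_0/2$ on $\{y_3=0\}$, hence everywhere, with equality at the origin. Thus $\Sigma_\mu=\emptyset$ and $\mu\ne0$. By Lemma \ref{L4}, the convergence holds in $C^0_\loc\cap H^1_\loc$, and $\phi$ is smooth, harmonic and nonconstant. By (\ref{prod}), $\int_{\R^2}|\nabla\phi|^2\le4\pi\Lambda$. So $\phi$ is a bubble.
\endpf

It remains to treat smooth self-similar limits. For these the momentum equation supplies an additional constraint.

\begin{lemma}\label{L7}
Let $\phi:\R^3\to S^2$ be smooth and nonconstant, with $F_\phi\le\Lambda$ and
$$\tau(\phi)=\tfrac12y\cdot\nabla\phi,\qquad\nabla\times(\Delta\phi\cdot\nabla\phi)=0 .$$
Then there are $y_j\in\R^3$ and $\lambda_j\to0$ such that $\phi(y_j+\lambda_j\,\cdot)$ converges to a bubble in $C^0_\loc\cap H^1_\loc$.
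\end{lemma}

\pf Suppose not. The map $D(x,t)=\phi(x/\sqrt{-t})$ is a flow on $t<0$ with zero drift. For $|\xi|=1$, (\ref{mon}) shows that $F_D(\xi,r,-r^2)=F_\phi(\xi/r,1)$ has a limit $\vartheta(\xi)$ as $r\to0$. We first show that $\vartheta(\xi)=0$.

Let $D_j(y,t)=D(j\xi+y,t-1)$ for $t\le0$. Then
$$F_{D_j}(0,\sqrt{1-t},t)=F_\phi\big(j\xi/\sqrt{1-t},1\big)\to\vartheta(\xi),$$
so the sequence $D_j$ is shrinking. Since $D_j(0)=\phi(j\xi+\cdot)$, our assumption and Lemma \ref{L6} show that its set $\Sigma$ is empty. Its limit $\psi$ is therefore smooth, with $\tau(\psi)=\frac12y\cdot\nabla\psi$ and $F_\psi(0,1)=\vartheta(\xi)$. Moreover, (\ref{Hk}) reads
$$H_j=\frac{j\,\xi\cdot\nabla D_j}{2(1-t)}\to0,$$
so $\xi\cdot\nabla\psi=0$. Thus $\psi$ is a map on a plane, with finite energy by (\ref{prod}). On that plane the Pohozaev identity reads
$$\nabla\cdot\big((y\cdot\nabla\psi)\cdot\nabla\psi-\tfrac12y|\nabla\psi|^2\big)=\tfrac12|y\cdot\nabla\psi|^2 .$$
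We integrate over discs whose radii $R\to\infty$ satisfy $R\int_{|y|=R}|\nabla\psi|^2\to0$. It follows that $\psi$ is constant, and $\vartheta(\xi)=0$.

By Lemma \ref{L2} and parabolic regularity, $D$ now extends smoothly up to $t=0$ near the unit sphere. By scaling, it extends smoothly to $(\R^3\setminus\{0\})\times\{0\}$, and
\begin{equation}\label{cone}
|\nabla^jD(x,t)|\le C_j(|x|+\sqrt{-t})^{-j}.
\end{equation}
The map $D_0=D(\cdot,0)$ is homogeneous of degree zero. So the field $f=\Delta D_0\cdot\nabla D_0$ is homogeneous of degree $-3$, and $x\cdot f=0$. By hypothesis $f$ is curl free on $\R^3\setminus\{0\}$. Hence
$$0=\nabla(x\cdot f)=f+x\cdot\nabla f=-2f .$$

Let $h=D_0|_{S^2}$. We have shown that the tension $\tau(h)$ is orthogonal to the image of $dh$. In a conformal coordinate $z$ this says that $\partial_{\bar z}(h_z\cdot h_z)=0$. So the Hopf differential of $h$ is holomorphic on $S^2$, and therefore vanishes. Thus $h$ is weakly conformal. Where $dh\ne0$, it maps onto the tangent plane of the two dimensional target, and so $\tau(h)=0$ there. Also $\tau(h)=0$ in the interior of $\{dh=0\}$. By continuity, $\tau(h)\equiv0$.

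Consequently $v=D_t=\tau(D)$ vanishes for $t=0$, $x\ne0$. It satisfies
$$v_t-\Delta v=|\nabla D|^2v+2(\nabla D:\nabla v)D .$$
We use the backward uniqueness theorem of Escauriaza--Seregin--\v Sver\'ak \cite[Theorem 5.1]{ESS}: if $\Pi$ is a closed half-space, and $v$ is a bounded smooth vector function on $\Pi\times[-1,0]$ with $|v_t-\Delta v|\le C(|v|+|\nabla v|)$ and $v(\cdot,0)=0$, then $v\equiv0$. By (\ref{cone}), it applies to every $\Pi$ not containing the origin. Hence $y\cdot\nabla\phi=2v(y,-1)=0$ for all $y$. So $\phi$ is constant, a contradiction.
\endpf

\noindent{\bf Proof of Theorem \ref{main}}: By Lemma \ref{L1}, $u\in L^2(0,T_*;L^\infty)$. Let $x_*$ be given by Lemma \ref{L3}. For a sequence $t_k\nearrow T_*$, put $r_k=\sqrt{T_*-t_k}$ and
$$(u_k,d_k)(y,t)=(r_ku,d)(x_*+r_ky,\,t_k+r_k^2t),\qquad-1/r_k\le t\le0 .$$
Then $\int\|u_k\|_\infty^2\to0$, and $F_k(0,\sqrt{1-t},t)\to\Theta(x_*)$ for every $t\le0$. So the sequence is shrinking. Pass to a subsequence as in Lemma \ref{L4}. If $\Sigma\ne\emptyset$, then Lemma \ref{L6} gives (\ref{bub}).

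Suppose that $\Sigma=\emptyset$. Then the limit $\phi$ is smooth, $\tau(\phi)=\frac12y\cdot\nabla\phi$, and $F_\phi(0,1)=\Theta(x_*)>0$. Since $\mu=|\nabla\phi|^2dy$, the maps $d_k(t)$ converge to $\phi(\cdot/\sqrt{1-t})$ strongly in $H^1_\loc$ for every $t\le0$. The pairs $(u_k,d_k)$ solve (\ref{eq1}). For every divergence free $\varphi\in C_c^\infty(\R^3\times(-\infty,0))$, we therefore have
$$\iint(\partial_id_k\cdot\partial_jd_k)\,\partial_j\varphi_i=-\iint\big(u_k\cdot(\varphi_t+\nu\Delta\varphi)+(u_k\otimes u_k):\nabla\varphi\big)\to0 .$$
By dominated convergence we may pass to the limit on the left. This gives $\nabla\times(\Delta\phi\cdot\nabla\phi)=0$.

Lemma \ref{L7} now provides $y_j$ and $\lambda_j\to0$ such that $\phi(y_j+\lambda_j\,\cdot)$ converges to a bubble. Choose $k_j$ increasing so fast that $r_{k_j}|y_j|\le1/j$, and that $d_{k_j}(y_j+\lambda_j\,\cdot\,,0)$ is within $1/j$ of $\phi(y_j+\lambda_j\,\cdot)$ in $C^0\cap H^1(B_j)$. Then (\ref{bub}) holds at the times $t_{k_j}$, with centers $x_*+r_{k_j}y_j$ and scales $r_{k_j}\lambda_j$.
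\endpf

\noindent{\bf Proof of Corollary \ref{cor}}: It suffices to verify each assertion along a subsequence of an arbitrary sequence $t_k\nearrow T_*$. So we may assume (\ref{bub}). Choose coordinates $y=(y',y_3)$ in which $\phi=\phi(y')$, and let $m\ne0$ be its degree.

(i) For $N\ge1$, let $E_k=x_k+\lambda_k\{|y'|\le1,\ |y_3|\le N\}$. There is $c>0$, independent of $N$, such that for large $k$
$$cN\lambda_k\le\int_{E_k}|\nabla d(t_k)|^2\le C\|\nabla d(t_k)\|^2_{L^{q,\infty}}(N\lambda_k^3)^{1-2/q}.$$
Hence $\|\nabla d(t_k)\|^2_{L^{q,\infty}}\ge cN^{2/q}\lambda_k^{-2(1-3/q)}$. For $q>3$ we use $\lambda_k^2=o(T_*-t_k)$, and for $q=3$ we let $N\to\infty$. The Besov statement follows in the same way from the uniform convergence and interpolation:
$$c\lambda_k^{-1}\le[d(t_k)]_{C^{1/2}}^2\le C\|d(t_k)\|_{L^\infty}\|\nabla d(t_k)\|_{\Bz}.$$

(ii) As $R\to\infty$, we have $R^{-1}\int_{B_R}|\nabla\phi|^2\to16\pi|m|$. Choose $R$ so large that this quantity exceeds $16\pi-\eta$, and that $\phi$ maps $\{|y'|\ge R/2\}$ into the cap of radius $\eta/2$ about $\phi(\infty)$. On the disc $\{|y'|<R/2,\ y_3=0\}$, the map $\phi$ has Brouwer degree $m$ over every point outside the cap of radius $\eta$. By uniform convergence, the same is true of $d(x_k+\lambda_k\,\cdot\,,t_k)$ for large $k$. Hence $B=B_{R\lambda_k}(x_k)$ has all the required properties.
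\endpf

\end{document}
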